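\documentclass[10pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\cV}{\mathcal{V}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\inv}{^{-1}}
\newcommand{\Curv}{\mathit{Curv}}

\begin{document}

\title{Contact fiber bundles by the Leibniz rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Lerman's theorem that the natural hyperplane
distribution on an associated bundle with contact fiber is contact
exactly when the connection is fat on the image of the moment map.  The
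proof consists of differentiating one 1-form.  The structure group is an
arbitrary Lie group and need not preserve any contact form.  The same
computation yields Lerman's $K$-contact construction and his
cross-section theorem.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Yamazaki's fiber join \cite{Yamazaki} produces contact structures on
certain sphere bundles out of connections with nondegenerate curvature.
Lerman \cite{Lerman} explained it by a general theorem.  If a Lie group
$G$ acts on a contact manifold $(F,\xi^F)$, then a connection $A$ on a
principal $G$-bundle $P$ determines a hyperplane distribution $\xi$ on
$P\times_G F$, and $\xi$ is contact if and only if $A$ is fat on the
image of the moment map.  The construction has since been used in
Sasakian and $K$-contact geometry \cite{BGO,HT}.  Lerman's proof passes
through a theory of general contact fiber bundles.  He attaches an
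Ehresmann connection to such a bundle, expresses the contact condition
through its curvature, which takes values in contact vector fields, and
then compares that curvature with the curvature of $A$ by means of
pairings between associated bundles.  Our aim is to prove the theorem
without any of these steps.

We use the 1-form $\theta=\alpha+\langle\Psi_\alpha,A\rangle$ on
$P\times F$, where $\alpha$ is a contact form on $F$ and $\Psi_\alpha$ is
its moment map.  This form is not new.  For $G$-invariant $\alpha$ it
appears in \cite[Remark~8]{Lerman}, where it is shown to descend to
$P\times_G F$; that the resulting form is contact is deduced there from
the theorem.  Differentiating such a form and evaluating on horizontal
vectors is the minimal coupling computation of Sternberg
\cite{Sternberg} and Weinstein \cite{We} (see also \cite{GLS}).  A
related splitting of the Levi form, for distributions on $P$ itself, is
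in \cite[Theorem~2.1]{Zheng}.

The apparent obstacle to a proof along these lines is that an invariant
contact form need not exist (Example~\ref{ex-sphere}).  One can get
around this by passing to symplectic cones, a viewpoint mentioned in
\cite{Lerman}.  One must then invoke the Sternberg--Weinstein theorem and
identify the coupled cone with the symplectization of $\xi$.  The recent
Jacobi coupling theorem of Davakan, Houenou and Wade \cite{DHW}, proved
by computing Schouten brackets, treats the sufficiency of fatness and, in
the contact case, assumes an invariant form.  What we add is the
observation that there is no obstacle: {\em the form $\theta$ does not
have to descend}.  For every $\alpha$, invariant or not, its kernel is
the preimage of $\xi$, and the contact condition depends only on the
kernel.

The proof occupies Sections~\ref{sec-what} and~\ref{sec-when} and relies
on none of the results just mentioned.  The last two sections are not
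needed for it; they recover the two applications in \cite{Lerman}.

\begin{remark}\label{rmk-conv}
Hyperplane distributions are {\bf co-oriented} throughout.  Such a
distribution $\xi$ is the kernel of a nowhere zero 1-form $\beta$ which
is positive on the chosen side, and we call $\beta$ a {\bf defining
form}.  The positive multiples of the values of $\beta$ make up the set
$\xi^\circ_+$.  The distribution is {\bf contact} if $d\beta|_\xi$ is
nondegenerate.
\end{remark}

\subsection*{A note on notation}
We keep the notation of \cite{Lerman} and cite that paper by the
numbering of its arXiv version.  The group $G$, with Lie algebra $\fg$,
acts on $F$ from the left and on $P$ from the right.  For $X\in\fg$ we
put
$$
X_F(f)=\tfrac{d}{dt}\big|_0\,(\exp tX)\cdot f,\qquad
X_P(p)=\tfrac{d}{dt}\big|_0\,p\cdot\exp tX .
$$
A connection 1-form $A$ satisfies $A(X_P)=X$.  Its horizontal
distribution is $\cH^A=\ker A$, and its curvature $\Curv_A$ is the
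restriction of $dA$ to $\cH^A$.  Functions and forms on $P$ or on $F$ are
pulled back to $P\times F$ without change of name.

\section{What is the distribution on an associated bundle?}
\label{sec-what}

Let $G$ act on $F$ preserving a co-oriented hyperplane distribution
$\xi^F$, and let $A$ be a connection 1-form on a principal $G$-bundle
$P\to B$.  Write $\pi:M=P\times_G F\to B$ for the associated bundle and
$$
q:P\times F\to M,\qquad q(p,f)=[p,f],
$$
for the quotient map, so that $q(p\cdot g,f)=q(p,g\cdot f)$.  The
vertical bundle of $M$ is $\cV=dq(0\oplus TF)$.  By definition, the
connection induced by $A$ is $\cH=dq(\cH^A\oplus0)$, and
$P\times_G\xi^F$ is the subbundle $dq(0\oplus\xi^F)$ of $\cV$.

\begin{lemma}\label{lem-xi}
The map $dq:\cH^A_p\oplus T_fF\to T_{[p,f]}M$ is an isomorphism.  The
subspaces
\begin{equation}\label{eq-xi}
\xi_{[p,f]}:=dq(\cH^A_p\oplus\xi^F_f)
\end{equation}
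form a co-oriented hyperplane distribution
$\xi=\cH\oplus(P\times_G\xi^F)$ on $M$, which meets the tangent bundle
of each fiber in a copy of $\xi^F$.
\end{lemma}

\begin{proof}
The map $f\mapsto[p,f]$ is a diffeomorphism of $F$ onto a fiber $F_b$,
and $d\pi\circ dq$ maps $\cH^A_p$ isomorphically onto $T_bB$.  This gives
the first claim, and shows that the diffeomorphism carries $\xi^F$ to
$\xi\cap T(F_b)$.  The maps $(p,f)\mapsto(p\cdot g\inv,g\cdot f)$
preserve $q$, $\cH^A$, $\xi^F$ and the co-orientation of $\xi^F$.  So the
hyperplane \eqref{eq-xi} and its co-orientation depend only on $[p,f]$.
Letting $p$ run over a local section of $P$ shows that they vary
smoothly.
\end{proof}

\section{When is the distribution contact?}\label{sec-when}

\subsection*{Contact moment maps}
The {\bf moment map} $\Psi:(\xi^F)^\circ_+\to\fg^*$ is given by
$\langle\Psi(f,\eta),X\rangle=\eta(X_F(f))$.  For any defining form
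$\alpha$ of $\xi^F$ we set $\Psi_\alpha=\Psi\circ\alpha:F\to\fg^*$, that
is,
$$
\langle\Psi_\alpha,X\rangle=\alpha(X_F).
$$
The image of $\Psi$ consists of the positive multiples of the values of
$\Psi_\alpha$.

\subsection*{Fatness}

\begin{definition}[Weinstein \cite{We}]
The connection $A$ is {\bf fat} at $\mu\in\fg^*$ if the 2-form
$\langle\mu,\Curv_A\rangle$ is nondegenerate on $\cH^A_p$ for all
$p\in P$.
\end{definition}

\begin{theorem}[Lerman {\cite[Theorem~3.3]{Lerman}}]\label{thm-main}
Let a Lie group $G$ act on a manifold $F$ preserving a contact
distribution $\xi^F$ and its co-orientation, and let $A$ be a connection
1-form on a principal $G$-bundle $P\to B$.  Then
$\xi=\cH\oplus(P\times_G\xi^F)$ is a co-oriented hyperplane distribution
on $M=P\times_G F$ which induces on each fiber a contact structure
isomorphic to $\xi^F$.  It is a contact structure on $M$ if and only if
$A$ is fat at every point of $\Psi((\xi^F)^\circ_+)$.
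\end{theorem}

\begin{proof}
The first assertion is Lemma~\ref{lem-xi}.  Take any defining forms
$\alpha$ of $\xi^F$ and $\beta$ of $\xi$, and put
$$
\theta=\alpha+\langle\Psi_\alpha,A\rangle\in\Omega^1(P\times F).
$$
Given $(v,w)\in T_pP\oplus T_fF$, write $v=v_0+X_P(p)$ with
$v_0\in\cH^A_p$ and $X=A(v)$.  Since
$q(p\cdot\exp tX,f)=q(p,(\exp tX)\cdot f)$, we have
$$
dq(v,w)=dq\big(v_0,\,w+X_F(f)\big).
$$
By Lemma~\ref{lem-xi} this vector lies in $\xi$ exactly when the number
$\alpha(w+X_F(f))=\theta(v,w)$ is zero.  So the nowhere zero forms
$q^*\beta$ and $\theta$ have the same kernel, and $q^*\beta=h\theta$ for
a nowhere zero smooth function $h$.  By the Leibniz rule,
$$
q^*d\beta=dh\wedge\theta+h\,\langle d\Psi_\alpha\wedge A\rangle
+h\,\big(\langle\Psi_\alpha,dA\rangle+d\alpha\big).
$$
Restrict to $\cH^A_p\oplus\xi^F_f$, which $dq$ identifies with
$\xi_{[p,f]}$.  Both $\theta$ and $A$ vanish there, so the first two
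terms drop out and
\begin{equation}\label{eq-main}
d\beta|_{\xi_{[p,f]}}\;\cong\;h(p,f)\,\Big(
\langle\Psi_\alpha(f),\Curv_A\rangle|_{\cH^A_p}\;\oplus\;
d\alpha|_{\xi^F_f}\Big).
\end{equation}
The second summand is nondegenerate because $\xi^F$ is contact.  Hence
$\xi$ is contact if and only if the first summand is nondegenerate for
all $p$ and $f$.  This says that $A$ is fat at the values of
$\Psi_\alpha$, or equivalently at their positive multiples.
\end{proof}

\begin{remark}\label{rmk-any}
The contact property of $\xi^F$ was first used after \eqref{eq-main}.
That formula therefore holds for every invariant co-oriented hyperplane
distribution $\xi^F$.
\end{remark}

\begin{remark}
Formula \eqref{eq-main} has no mixed terms, so $\cH$ is the
$d\beta$-orthogonal complement of $\xi\cap\cV$ in $\xi$.  In other words,
$\cH$ is the contact connection of \cite[Lemma~2.3]{Lerman}.  This fact
is needed in the original proof, in order to apply the curvature
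criterion \cite[Proposition~3.1]{Lerman} to $\cH$.  Here it is a
by-product.
\end{remark}

\begin{example}\label{ex-sphere}
Let $G=Sp(\R^{2n},\omega)$ act on the space $F$ of rays in $\R^{2n}$.  We
identify $F$ with the unit sphere and give it the contact form
$\alpha_v=\omega(v,\cdot)$.  The action preserves $\ker\alpha$ and its
co-orientation.  If $g\in G$ satisfies $gv=2v$, then $g$ fixes $v\in F$
and $(g^*\alpha)_v=\frac14\alpha_v$.  The same then holds for every
defining form, so none is invariant.  Since
$\langle\Psi_\alpha(v),X\rangle=\omega(v,Xv)$, the theorem says the
following.  For a symplectic vector bundle $(E,\omega)$ with a compatible
connection of curvature $\Omega$, the distribution $\xi$ on the bundle of
rays of $E$ is contact if and only if
$\omega(e,\Omega(\cdot,\cdot)e)$ is nondegenerate for every nonzero
$e\in E$.
\end{example}

\section{Application 1: $K$-contact metrics}

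\begin{definition}
Let $\alpha$ be a contact form on $F$ with Reeb vector field $n$.  A
metric $g_F$ is {\bf $K$-contact} for $\alpha$ if $\alpha=g_F(n,\cdot)$,
$L_ng_F=0$, and $d\alpha=g_F(\cdot,J\cdot)$ on $\ker\alpha$ for an
orthogonal complex structure $J$ on $\ker\alpha$.
\end{definition}

For compact $F$ the next statement is \cite[Theorem~4.3]{Lerman}.  In
place of the torus action used there we use polar decomposition, a
standard device (see \cite{McDS}) which does not require compactness.

\begin{theorem}
Suppose that $G$ preserves a contact form $\alpha$ on $F$ and a
$K$-contact metric $g_F$ for $\alpha$, and that $A$ is fat on
$\Psi_\alpha(F)$.  Then $\theta$ descends to a contact form on
$M=P\times_GF$, and this form has a $K$-contact metric which restricts to
$g_F$ on the fibers.
\end{theorem}

\begin{proof}
The Reeb field $n$ is $G$-invariant, so $R=dq(0,n)$ is a well-defined
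vector field on $M$, positively transverse to $\xi$.  Choose the defining
form $\beta$ with $\beta(R)=1$.  It is contact by Theorem~\ref{thm-main},
and $q^*\beta=\theta$ because $\theta(0,n)=1$.  The local flow
$\varphi_t$ of $n$ preserves $\alpha$ and commutes with $G$, so it
preserves $\Psi_\alpha$.  Hence the flow
$[p,f]\mapsto[p,\varphi_t(f)]$ of $R$ preserves $\beta$, and $R$ is the
Reeb field of $\beta$.  This flow also preserves $\pi$, $\cH$, and the
metric $g_\cV$ on $\cV$ induced by $g_F$.

Lift a metric on $B$ to a metric $k$ on $\cH$, and write
$d\beta|_\cH=k(\cdot,S\cdot)$.  The operator $S$ is skew-adjoint, and it
is invertible by \eqref{eq-main}.  Put
$$
|S|=(-S^2)^{1/2},\qquad g_\cH=k(\cdot,|S|\cdot),\qquad
J_\cH=|S|\inv S .
$$
Then $J_\cH$ is a $g_\cH$-orthogonal complex structure and
$d\beta|_\cH=g_\cH(\cdot,J_\cH\cdot)$.  The flow of $R$ preserves $k$ and
$d\beta$, and therefore $g_\cH$.  So $g=g_\cH\oplus g_\cV$ satisfies
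$L_Rg=0$ and $g(R,\cdot)=\beta$.  Finally, \eqref{eq-main} with $h=1$
gives $d\beta|_\xi=g(\cdot,(J_\cH\oplus J)\cdot)$.
\end{proof}

\section{Application 2: cross-sections}

Let a compact connected Lie group $G$ act on a manifold $N$ preserving a
contact form $\gamma$.  Put $\zeta=\ker\gamma$, and let
$\Phi=\Psi_\gamma:N\to\fg^*$ be the moment map, which is equivariant.
Fix $\mu\in\fg^*$ with isotropy group $K$, and a $K$-invariant splitting
$\fg=\fk\oplus\fm$ such that $\mu$ lies in the annihilator $\fm^\circ$.
Let $\cS$ be an $\R^{>0}$-invariant {\bf slice} at $\mu$.  By this we
mean a $K\times\R^{>0}$-invariant open neighborhood of $\mu$ in
$\fm^\circ$ for which the natural map $G\times_K\cS\to\fg^*$ is an open
embedding.

\begin{theorem}[Lerman {\cite[Theorem~5.2]{Lerman}}]
Let $\cR=\Phi\inv(\cS)$.  Then
\begin{enumerate}
\item $\cR$ is a contact submanifold of $N$, and it is the same for all
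invariant defining forms of $\zeta$;
\item $G\cdot\cR$ is open in $N$ and diffeomorphic to $G\times_K\cR$;
\item $\zeta_x=\{X_N(x)\mid X\in\fm\}\oplus(\zeta_x\cap T_x\cR)$ for all
$x\in\cR$.
\end{enumerate}
\end{theorem}

\begin{proof}
Changing the defining form multiplies $\Phi$ by a positive function and
so does not change $\cR$.  The set $G\cdot\cR=\Phi\inv(G\cdot\cS)$ is
open.  Following $\Phi$ by the projection
$G\cdot\cS\cong G\times_K\cS\to G/K$ gives a smooth equivariant map
$G\cdot\cR\to G/K$ whose fiber over the identity coset is $\cR$.  As
$G/K$ is homogeneous, this map is a submersion, $\cR$ is a submanifold,
and $q(g,x)=g\cdot x$ identifies $G\times_K\cR$ with $G\cdot\cR$.

The $\fk$-component $A$ of the left-invariant form $g\inv dg$ is a
connection on the principal $K$-bundle $G\to G/K$, with $\cH^A_1=\fm$.
Let $\alpha=\gamma|_\cR$, with moment map $\Psi_\alpha:\cR\to\fk^*$.
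Since $\gamma$ is invariant and $\Phi(\cR)\subset\fm^\circ$,
$$
q^*\gamma=\alpha+\langle\Phi,g\inv dg\rangle
=\alpha+\langle\Psi_\alpha,A\rangle=\theta .
$$
At a zero of $\alpha$ the right side would vanish, which is impossible
because $q$ is a submersion.  So $\ker\alpha$ is a $K$-invariant
co-oriented hyperplane distribution on $\cR$, and on $G\cdot\cR$ the
distribution $\zeta$ is the one built from $\ker\alpha$ and $A$.  Now
\eqref{eq-xi} at $(1,x)$ is statement (3).  By Remark~\ref{rmk-any},
formula \eqref{eq-main} applies.  Its left side is nondegenerate, hence
so is the summand $d\alpha|_{\ker\alpha}$, and $\cR$ is contact.
\end{proof}

\end{document}
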